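\documentclass[prb,preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\av}[1]{\left\langle\!\left\langle #1\right\rangle\!\right\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Saturation of coherent spin relaxation in disordered Landau levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the spin dynamics of electrons injected into localized states of a disordered Landau level, in an infinite plane with weak spin-orbit coupling $\alpha$. For almost every $g$-factor we obtain the exact leading term of the spin-flip probability at times of order $1/\alpha$. It is linear in $\alpha$ and follows a Bessel-function law. The probability never exceeds a constant times $\alpha\ln^{6}(1/\alpha)$, so the longitudinal spin has no relaxation time, even where the golden rule predicts one. The transverse spin dephases at times of order $1/\alpha^{2}$, and we find its limiting envelope. The longitudinal signal determines the distribution of transition dipole lengths in the random potential.
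\end{abstract}

\maketitle

\section{Introduction}

In a quantum well, spin-orbit (SO) coupling ties the electron spin to the lateral motion. When this motion is diffusive, the spin relaxes exponentially, at a rate quadratic in the coupling $\alpha$.\cite{DP} In a quantizing magnetic field most states are localized by disorder, and the diffusive picture has to be reconsidered.

Bastard\cite{Bastard} and Burkov and Balents\cite{Burkov} calculated relaxation rates in Landau levels in the self-consistent Born approximation, which omits localization. Spin-flip scattering in a smooth potential and its effect on localization were analyzed by Polyakov and Raikh.\cite{Polyakov} Dickmann\cite{Dickmann} pointed out resonances between the Zeeman energy and the level spacing in the band tail. Sherman and Sipe\cite{SS} diagonalized a finite system numerically. They found times of $10^2$--$10^3$ ps accompanied by oscillations, with the same time scale for the longitudinal and transverse spin in GaAs. For a Zeeman energy $\Delta$ above the level width $\Gamma$ they estimated a polarization loss of about $\Gamma/|\Delta|$. They also proposed spin relaxation as a probe of disorder.

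Without Landau quantization, weak localization is known to slow spin relaxation,\cite{LK} and spin freezing has been found numerically in disordered wires.\cite{ES} The work closest in mechanism to ours concerns driven insulators. There it was argued that absorption saturates through Rabi oscillations of resonant pairs of states.\cite{GKD,Liu} The Bessel function produced by averaging Rabi oscillations over detuning goes back to Torrey.\cite{Torrey} These arguments take the isolation of the pairs for granted. In an infinite sample the spectrum is dense, and it is not evident that pairs give the leading term, or that slower processes do not complete the relaxation.

Here we settle both points for localized electrons, using the Hamiltonian of Ref.~\onlinecite{SS} with a bounded random potential. We do not project on a Landau level or expand in the disorder, and the ratio $\Delta/\Gamma$ and the correlation length are arbitrary. We prove a scaling law for the longitudinal spin, bounds that hold at all times, and a limiting law for the transverse spin.

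\section{Model of disorder and injected spins}

We set $\hbar=1$ and take the field along the growth axis. With the kinetic momentum $\mathbf p$, $\Delta=g\mu_BB$, and the Rashba and Dresselhaus constants $\alpha_R$ and $\alpha_D$,
\begin{equation}
H=H_0+\alpha V,\quad H_0=h+\frac{\Delta}{2}\sigma_z,\quad
h=\frac{\mathbf p^2}{2m}+U,\quad
V=\begin{pmatrix}0&v\\ v^\dagger&0\end{pmatrix},
\end{equation}
where $\alpha^2=\alpha_R^2+\alpha_D^2$ and $\alpha v=(\alpha_D+i\alpha_R)p_x+(\alpha_R+i\alpha_D)p_y$. The limit $\alpha\to0$ is taken at fixed $\alpha_R/\alpha_D$. Below, $C$ denotes constants independent of $\alpha$. Since $V$ is linear in $\mathbf p$, for bounded $\varepsilon$ we have
\begin{equation}
\|V\phi\|\le C\left(\|\phi\|+\|(H_0-\varepsilon)\phi\|\right).\label{rel}
\end{equation}

The potential is $U(\bm\rho)=\sum_dc_d\,U_0(\bm\rho-\mathbf R_d)$, where the $\mathbf R_d$ form a square lattice whose period is our unit of length. The amplitudes $c_d$ are independent, with a common bounded density of compact support. The profile $U_0\ge0$ is bounded, compactly supported, and symmetric under $x\leftrightarrow y$, and $\sum_dU_0(\bm\rho-\mathbf R_d)$ is bounded away from zero. Overlapping truncated Gaussians are an example.

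Let $\mathcal L$ be the open set of energies at which $h$ is dynamically localized, gaps included. In $\mathcal L$ the spectrum consists of eigenvalues $E_j$ of finite multiplicity. On compact subsets of $\mathcal L$, each eigenfunction $\psi_j$ decays from its center $\mathbf y_j$ as $e^{-|\bm\rho-\mathbf y_j|^\zeta}$ for any $\zeta<1$, with a prefactor polynomial in $|\mathbf y_j|$. At most $O(L^2)$ centers lie within a distance $L$ of the origin.\cite{GK06} We write $v_{jk}=\langle\psi_j|v|\psi_k\rangle$ and $\omega_{jk}=E_k-E_j$. The formulas are given for simple eigenvalues, and degeneracy is treated in Appendix~\ref{deg}.

The light pulse populates the orbital states with weight $f(E)^2$, where $f$ is smooth and compactly supported. The average over injected electrons is
\begin{equation}
\av{a_j}=\mathbb E\sum_jf(E_j)^2\|\chi_0\psi_j\|^2a_j,\qquad \av{1}=1.
\end{equation}
Here $\mathbb E$ is the disorder average and $\chi_x$ projects on the unit cell at $x$. We let $\Delta$ range over a bounded open interval $J$ and use one of two conditions.

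(A) The energies $E$ and $E\pm\Delta$ lie in $\mathcal L$ for all $E\in\operatorname{supp}f$ and $\Delta\in J$.

(B) They lie in $\mathcal L$ apart from finitely many critical energies, which carry no states.

Condition (A) is known to hold in the band tails. For suitable amplitude distributions, $\mathcal L$ contains a whole band except for an arbitrarily narrow central interval (Ref.~\onlinecite{GKS}, Corollary 2.4). Condition (B) is weaker. It covers injection into a whole band, as in Ref.~\onlinecite{SS}, if one accepts the standard picture of one critical energy per band.

Let $w_j(t)$ be the probability that the state $\psi_j\!\up$ has spin down at time $t$. Then $\langle\sigma_z(t)\rangle=1-2P(t)$, with $P=\av{w_j}$. The disorder enters the longitudinal law through the measure
\begin{equation}
\nu_\Delta(dM)=\av{\sum_k|v_{jk}|^2\,\delta(\Delta-\omega_{jk})\,\delta(M-|v_{jk}|)}dM .\label{nu}
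\end{equation}
The first delta function means the derivative in $\Delta$ of the averaged distribution, which exists for almost every $\Delta$. The golden-rule flip rate is $\gamma=2\pi\alpha^2\int\nu_\Delta(dM)$.

\section{Analytical results: the role of resonant pairs and localization}

The following statements hold for almost every $\Delta\in J$ as $\alpha\to0$.

(i) Under (B), uniformly for bounded $s\ge0$,
\begin{equation}
P(s/\alpha)=\alpha F(s)+o(\alpha),\qquad
F(s)=2\pi\int\nu_\Delta(dM)\int_0^sJ_0(2Ms')\,ds' .\label{law}
\end{equation}
The golden rule is the initial slope of this function. Its limit is
\begin{equation}
F(\infty)=\pi\int\frac{\nu_\Delta(dM)}{M},
\end{equation}
which is positive whenever $\gamma>0$.

(ii) Let $\bar P(T)=T^{-1}\int_0^\infty e^{-t/T}P(t)\,dt$ and $P_\infty=\liminf_{T\to\infty}\bar P(T)$. Under (B),
\begin{equation}
\liminf_{\alpha\to0}P_\infty/\alpha\ge F(\infty),\qquad \sup_tP(t)\to0 .\label{low}
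\end{equation}
Under (A), with a constant that depends on $\Delta$,
\begin{equation}
\sup_tP(t)\le C\alpha\ln^6(1/\alpha).\label{upp}
\end{equation}
Thus under (A), whenever $\gamma>0$, the long-time loss of polarization is $\alpha^{1+o(1)}$.

(iii) Under (B), for spins injected along $x$ and $t=u/\alpha^2$, uniformly for bounded $u$,
\begin{equation}
\langle\sigma_x+i\sigma_y\rangle=e^{i\Delta t}\av{e^{i\kappa_ju}}+o(1),\qquad
\kappa_j=\sum_k\left[\frac{|v_{jk}|^2}{\Delta-\omega_{jk}}+\frac{|v_{kj}|^2}{\Delta+\omega_{jk}}\right].\label{trans}
\end{equation}
The sum includes all Landau bands, with any continuous spectrum understood as an integral.

In deriving (i) and (iii) we use the Duhamel inequality
\begin{equation}
\|e^{-iHt}\Phi(0)-\Phi(t)\|\le\int_0^t\|(i\partial_{t'}-H)\Phi(t')\|\,dt' .\label{duh}
\end{equation}

\subsection{Longitudinal spin at times of order $1/\alpha$}

Fix $S$ and let $t=s/\alpha$ with $s\le S$. Denote by $\mu_j$ the spectral measure of $h-E_j$ in the vector $v^\dagger\psi_j$. Its total mass is bounded uniformly in $j$, and on $J$ it equals $\sum_k|v_{jk}|^2\delta(\omega-\omega_{jk})$. We measure detuning by $z=(\Delta-\omega)/\alpha$.

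\emph{A bound for all detunings.} Put $\psi=\psi_j\!\up$, $\varepsilon=E_j+\Delta/2$, and $\xi=-\alpha(H_0-\varepsilon-i\alpha)^{-1}V\psi$. Then
\begin{equation}
(H-\varepsilon)(\psi+\xi)=\alpha(i+V)\xi,\qquad \|\xi\|^2=\int\frac{\mu_j(d\omega)}{1+z^2}.
\end{equation}
Equation (\ref{rel}) gives $\|V\xi\|\le C(\|\xi\|+\alpha)$, and Eq.~(\ref{duh}) gives $\sqrt{w_j}\le2\|\xi\|+s\|(i+V)\xi\|$. Hence
\begin{equation}
w_j\le C\int\frac{\mu_j(d\omega)}{1+z^2}+C\alpha^2,\label{dom}
\end{equation}
with $C$ independent of $j$, of $\Delta\in J$, and of the realization.

\emph{One resonance.} Fix a pair $j,k$ and let $\Delta=\omega_{jk}+\alpha z$ with $|z|\le K$. Write $H=H_*+\alpha Y$, where $H_*$ is $H_0$ at $\Delta=\omega_{jk}$ and $Y=z\sigma_z/2+V$. The eigenspace of $H_*$ at $\varepsilon_*=E_j+\omega_{jk}/2$ is spanned by $\psi_j\!\up$ and $\psi_k\!\dn$. With $\Pi$ the projector on this space, define
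\begin{equation}
\phi(s)=e^{-is\Pi Y\Pi}\psi,\qquad
\xi(s)=-\alpha(H_*-\varepsilon_*-i\alpha)^{-1}(1-\Pi)Y\phi(s).
\end{equation}
For $\Phi=e^{-i\varepsilon_*t}(\phi+\xi)$, substitution gives
\begin{equation}
(i\partial_t-H)\Phi=\alpha e^{-i\varepsilon_*t}\left(i\partial_s\xi-i\xi-Y\xi\right).
\end{equation}
By the spectral theorem, $\alpha(H_*-\varepsilon_*-i\alpha)^{-1}(1-\Pi)$ tends to zero on every vector. This requires no gap around $\varepsilon_*$. The vectors $Y\phi$ and $Y\partial_s\phi$ stay in a bounded subset of a fixed finite-dimensional space. So $\xi$ and $\partial_s\xi$ vanish uniformly in $z$ and $s$, and so does $Y\xi$ by Eq.~(\ref{rel}). Equation (\ref{duh}) now shows that $w_j$ tends uniformly to $R(z,|v_{jk}|,s)$, where
\begin{equation}
R(z,M,s)=\frac{4M^2}{z^2+4M^2}\sin^2\!\Big(\frac s2\sqrt{z^2+4M^2}\Big)\le\frac{(S^2+4)M^2}{1+z^2}.\label{rabi}
\end{equation}

\emph{Summation over resonances.} The last convergence is not uniform in the pair, so the sum needs care. Let $z_k=(\Delta-\omega_{jk})/\alpha$ and $q_j=\sum_kR(z_k,|v_{jk}|,s)$, summed over $\omega_{jk}\in J$. By Eq.~(\ref{rabi}), $q_j$ also obeys the bound (\ref{dom}).

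Given $K$, $\epsilon$, and $\alpha_0$, call such a pair good if $|w_j-q_j|\le\epsilon|v_{jk}|^2$ for all $\alpha<\alpha_0$, $|z_k|\le K$, and $s\le S$. Near one resonance the other terms of $q_j$ vanish by dominated convergence. Every pair with $v_{jk}\neq0$ is therefore good for sufficiently small $\alpha_0$.

Let $\mu_j^{\rm b}$ be $\mu_j$ with the good pairs removed. At a given $\Delta$, either some good pair has $|z_k|\le K$, or none does and we apply Eq.~(\ref{dom}). In both cases, for $\alpha<\alpha_0$,
\begin{equation}
|w_j-q_j|\le\epsilon(1+K^2)\int\frac{\mu_j(d\omega)}{1+z^2}
+C\int\frac{\mu_j^{\rm b}(d\omega)}{1+z^2}
+C\int_{|z|>K}\frac{\mu_j(d\omega)}{1+z^2}+C\alpha^2.\label{split}
\end{equation}
For any finite measure $\mu$, the Lebesgue differentiation theorem gives, at almost every $\Delta$,
\begin{equation}
\frac1\alpha\int\mu(d\omega)\,G\Big(\frac{\Delta-\omega}{\alpha}\Big)\to\mu'(\Delta)\int G(z)\,dz,\label{leb}
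\end{equation}
uniformly over kernels with $|G(z)|\le(1+z^2)^{-1}$. Let $\varrho$ and $\varrho^{\rm b}$ be the derivatives of $\av{\mu_j}$ and $\av{\mu_j^{\rm b}}$. Averaging Eq.~(\ref{split}), we obtain
\begin{equation}
\limsup_{\alpha\to0}\frac1\alpha\av{\sup_{s\le S}|w_j-q_j|}\le\pi\epsilon(1+K^2)\varrho+C\varrho^{\rm b}+C\varrho/K .
\end{equation}
As $\alpha_0\to0$, the averaged mass of $\mu_j^{\rm b}$ in $J$ decreases to zero, so $\varrho^{\rm b}\to0$ almost everywhere in $J$. Letting next $\epsilon\to0$ and then $K\to\infty$, along sequences, proves that $P=\av{q_j}+o(\alpha)$.

The matrix elements are bounded, and $|\partial_M(R/M^2)|\le C/(1+z^2)$. We may therefore divide the range of $M$ into small intervals and apply Eq.~(\ref{leb}) to each. This gives
\begin{equation}
\av{q_j}/\alpha\to\int\nu_\Delta(dM)\,M^{-2}\int R(z,M,s)\,dz .
\end{equation}
Finally, for $\eta>0$,
\begin{equation}
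\int dz\int_0^\infty e^{-\eta s}R\,ds=\int\frac{2M^2\,dz}{\eta(\eta^2+z^2+4M^2)}=\frac{2\pi M^2}{\eta\sqrt{\eta^2+4M^2}}.\label{lap}
\end{equation}
This is the Laplace transform of $2\pi M^2\int_0^sJ_0(2Ms')\,ds'$, and Eq.~(\ref{law}) follows.

\subsection{Longitudinal spin at all times}

We use the trace per unit area, $\mathcal T(X)=\mathbb E\operatorname{tr}(\chi_0X\chi_0)$, and the norm $\|X\|_2^2=\mathcal T(X^\dagger X)$. Operators covariant under magnetic translations with finite norm form a Hilbert space. In it $\|X^\dagger\|_2=\|X\|_2$, and conjugation by $W_t=e^{-iHt}$ is a strongly continuous unitary group.\cite{BGKS}

Let $Q_{\up,\dn}$ be the spin projectors, $\tilde f(E)=f(E-\Delta/2)$, and $A=f(h)Q_\up=\tilde f(H_0)Q_\up$. Then
\begin{equation}
P(t)=\|Q_\dn W_tA\|_2^2 .\label{Ptr}
\end{equation}
Indeed, $\mathcal T$ is invariant under the dynamics of $h$, and averaging over this dynamics leaves only the diagonal terms $w_j$.

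For $\lambda$ in a bounded complex domain, both $\|(H_0-\lambda)^{-1}\|_2$ and $\|(H-\lambda)^{-1}V\|$ are at most $C/|\operatorname{Im}\lambda|$. The resolvent identity, inserted in the Helffer--Sj\"ostrand formula for $\tilde f$, gives
\begin{equation}
\|\tilde f(H)-\tilde f(H_0)\|_2\le C\alpha .\label{HS}
\end{equation}

\emph{Lower bound.} The two off-diagonal spin blocks of $[W_t,A]$ have squared norms $P(t)$ and $P(-t)$. The only other block is $Q_\up[W_t,\tilde f(H_0)]Q_\up$, whose norm is $O(\alpha)$ by Eq.~(\ref{HS}).

Moreover, $P(-t)=P(t)$. To see this, combine complex conjugation with the reflection $x\leftrightarrow y$ in the symmetric gauge. This antiunitary map sends $(p_x,p_y)$ to $(-p_y,-p_x)$, and so $v$ to $iv$. The factor $i$ is removed by a spin rotation about $z$, and the distribution of $U$ is unchanged.

Let $\mu_A\ge0$ be the spectral measure of the conjugation group in the vector $A$. Uniformly in $t$,
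\begin{equation}
P(t)=\tfrac12\|[W_t,A]\|_2^2+O(\alpha^2)=\int(1-\cos\omega t)\,\mu_A(d\omega)+O(\alpha^2).
\end{equation}
The time average replaces $1-\cos\omega t$ by $\omega^2T^2/(1+\omega^2T^2)$, which increases with $T$. Hence $P_\infty\ge\bar P(S/\alpha)-C\alpha^2$ for every $S$. Equations (\ref{law}) and (\ref{lap}), with Fatou's lemma, give
\begin{equation}
\liminf_{\alpha\to0}\frac{P_\infty}{\alpha}\ge2\pi\int\frac{\nu_\Delta(dM)}{\sqrt{S^{-2}+4M^2}} .
\end{equation}
The limit $S\to\infty$ is the first statement of Eq.~(\ref{low}).

\emph{Upper bound.} Assume (A). Appendix~\ref{loc} shows that for small $\alpha$ the full Hamiltonian has pure point spectrum on $\operatorname{supp}\tilde f$, and that, with the Hilbert--Schmidt norm,
\begin{equation}
\mathbb E\sup_t\|\chi_xW_t\tilde f(H)\chi_0\|_{\rm HS}^2\le Ce^{-|x|^{0.9}}.\label{DL}
\end{equation}
Let $\Pi_E$ be the eigenprojectors of $H$ and $Q_E=\Pi_EQ_\up\Pi_E$. The time average of $X=Q_\up\tilde f(H)$ is $\bar X=\sum_E\tilde f(E)Q_E$. It is the orthogonal projection of $X$ on the conserved operators. Since $\|A-X\|_2\le C\alpha$,
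\begin{equation}
\sqrt{P(t)}\le\|[W_t,A]\|_2\le2\|X-\bar X\|_2+C\alpha .\label{PX}
\end{equation}
Because $\tilde f(H)$ is conserved, $\|X\|_2^2=\mathcal T(\tilde f(H)X)=\mathcal T(\tilde f(H)\bar X)$. Therefore
\begin{eqnarray}
\|X-\bar X\|_2^2&=&\mathbb E\sum_E\tilde f(E)^2\operatorname{tr}\chi_0(Q_E-Q_E^2)\chi_0\nonumber\\
&\le&\mathbb E\sum_{E,e}\tilde f(E)^2\min\left(\|\phi_\up\|^2,\|\phi_\dn\|^2\right).\label{mix}
\end{eqnarray}
Here $e$ runs over an orthonormal basis of spinors supported in the unit cell, and $\phi=\Pi_Ee$. We used $Q_E-Q_E^2\le Q_E$ and $Q_E-Q_E^2\le\Pi_E-Q_E$.

It remains to show that an eigenstate can contain both spins only near a resonance of $h$. Let $h_L$ be the Dirichlet restriction of $h$ to the central square of side $L$. Let $\theta$ be a smooth cutoff supported in this square and equal to one on the square of side $L-2$. Denote by $\phi^{\rm out}$ the part of $\phi$ outside the square of side $L-4$. The eigenvalue equation gives
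\begin{equation}
(h_L-E+\Delta/2)\,\theta\phi_\up=-\alpha\theta v\phi_\dn+[h,\theta]\phi_\up,
\end{equation}
and a similar equation for $\phi_\dn$ with $-\Delta/2$. By Eq.~(\ref{rel}) and the gradient estimate (\ref{grad}), both right-hand sides have norm at most $C(\alpha\|\phi\|+\|\phi^{\rm out}\|)$.

Consider the eigenvalues of $h_L$ below a fixed energy that exceeds every $|E|+|\Delta|/2+1$ in question. There are at most $CL^2$ of them. Let $D$ be the distance from $\Delta$ to the set of their differences, capped at 1. At least one of the energies $E\pm\Delta/2$ is at a distance $D/2$ or more from the spectrum of $h_L$. Thus
\begin{equation}
\min(\|\phi_\up\|,\|\phi_\dn\|)\le C\left(\alpha\|\phi\|+\|\phi^{\rm out}\|\right)/D .
\end{equation}
We use this inequality when $D\ge\alpha$, and the trivial bound $\|\phi\|$ otherwise.

The sum $\sum\tilde f^2\|\phi\|^2=\operatorname{tr}\chi_0\tilde f(H)^2\chi_0$ is bounded independently of the realization. The sum $\sum\tilde f^2\|\phi^{\rm out}\|^2$ is the time average of the squared Hilbert--Schmidt norm of the outer part of $W_t\tilde f(H)\chi_0$, so Eq.~(\ref{DL}) bounds its expectation. Equations (\ref{PX}) and (\ref{mix}) then give, for some $c>0$,
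\begin{equation}
\sup_tP\le C\,\mathbb E\min(1,\alpha^2/D^2)+C\alpha^{-2}e^{-cL^{0.9}}+C\alpha^2 .\label{three}
\end{equation}

For $2^{-n-1}<\alpha\le2^{-n}$ choose $L=n^{6/5}$. The second term is then $O(\alpha^2)$. The first is at most $CZ_n(\Delta)$, where $Z_n=\mathbb E\min(1,4^{-n}/D^2)$. There are at most $CL^4$ differences, none depending on $\Delta$, and each contributes at most $4\cdot2^{-n}$ to the integral over $\Delta$. Consequently
\begin{equation}
\int_J\sum_n2^nn^{-6}Z_n(\Delta)\,d\Delta\le C\sum_nn^{-6/5}<\infty .
\end{equation}
So for almost every $\Delta$ the sequence $2^nn^{-6}Z_n$ is bounded, which proves Eq.~(\ref{upp}).

Under (B), split off from $f^2$ the neighborhoods of the critical energies and of their shifts by $\pm\Delta$. These have arbitrarily small weight, and Eq.~(\ref{upp}) applies to the rest. This proves the second statement of Eq.~(\ref{low}).

If $\operatorname{supp}f+\Delta$ lies in a gap of $h$, no localization is needed. In that case $A=\tilde f(H_0)$, and Eqs.~(\ref{Ptr}) and (\ref{HS}) give $\sup_tP\le C\alpha^2$.

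\subsection{Transverse spin}

The decay of the eigenfunctions implies that $\sum_k|v_{jk}|$ converges when $E_k$ is restricted to a compact subset of $\mathcal L$. Since
\begin{equation}
\int\min\left(1,\frac{|v_{jk}|^2}{(\Delta-\omega_{jk})^2}\right)d\Delta=4|v_{jk}|,
\end{equation}
the sum $\sum_k|v_{jk}|^2/(\Delta-\omega_{jk})^2$ is finite for almost every $\Delta$. Energies away from $E_j+\Delta$ contribute a finite amount in any case. This is a condition of the type used by Simon and Wolff.\cite{SW} By Fubini's theorem, at almost every $\Delta$ it holds for almost all injected states.

For $\psi=\psi_j\!\up$ and $\varepsilon=E_j+\Delta/2$, the vector $\xi_1=-(H_0-\varepsilon)^{-1}V\psi$ is therefore normalizable. Put
\begin{equation}
\lambda_\up=\langle\psi|V\xi_1\rangle=\sum_k\frac{|v_{jk}|^2}{\Delta-\omega_{jk}},\qquad
\xi_2=-(H_0-\varepsilon-i\eta)^{-1}(V\xi_1-\lambda_\up\psi).
\end{equation}
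At fixed $\eta>0$,
\begin{equation}
(H-\varepsilon-\alpha^2\lambda_\up)(\psi+\alpha\xi_1+\alpha^2\xi_2)=i\alpha^2\eta\,\xi_2+O(\alpha^3).
\end{equation}
The vector $V\xi_1-\lambda_\up\psi$ has spin up and is orthogonal to $\psi$. It has no component at the energy $\varepsilon$, so $\eta\|\xi_2\|\to0$ as $\eta\to0$. We apply Eq.~(\ref{duh}) and let first $\alpha\to0$ and then $\eta\to0$. For bounded $\alpha^2t$ this gives
\begin{equation}
e^{-iHt}\psi=e^{-i(\varepsilon+\alpha^2\lambda_\up)t}\psi+o(1).
\end{equation}
The same argument for $\psi_j\!\dn$ gives the shift $\lambda_\dn=-\sum_k|v_{kj}|^2/(\Delta+\omega_{jk})$. Since $\kappa_j=\lambda_\up-\lambda_\dn$, dominated convergence in the average over $j$ proves Eq.~(\ref{trans}).

The envelope has modulus below one, except at isolated $u$, unless $\kappa_j$ is the same for almost all injected states. As a function of $\Delta$, $\kappa_j$ is the Cauchy transform of the transition strengths of state $j$. Two such transforms that agree on a set of positive measure are identical, by the Luzin--Privalov theorem. Dephasing therefore occurs at almost every $\Delta$, unless almost all injected states have identical transition energies and strengths.

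\subsection{The $g$-factor and the disorder landscape}

We now restore $\hbar$. The identity $\mathbf p=im[h,\bm\rho]/\hbar$ relates $v_{jk}$ to the transition dipole length
\begin{equation}
r=\left|\langle\psi_j|(\alpha_D+i\alpha_R)x+(\alpha_R+i\alpha_D)y|\psi_k\rangle\right|/\alpha .
\end{equation}
The coupling energy of a resonant pair is $|\Delta|r/L_{\rm so}$, where $L_{\rm so}=\hbar^2/m\alpha$. Let $\varpi(dr)$ be the distribution (\ref{nu}), normalized and expressed through $r$. To leading order, Eq.~(\ref{law}) reads
\begin{equation}
\langle\sigma_z(t)\rangle=1-2\gamma\int\varpi(dr)\int_0^tJ_0\!\left(\frac{2|\Delta|r\,t'}{\hbar L_{\rm so}}\right)dt' .\label{phys}
\end{equation}
The golden rule thus fails at $t_*=\hbar L_{\rm so}/2|\Delta|r$, which at small $\alpha$ is much shorter than $1/\gamma$. For a narrow distribution of $r$, the loss of polarization overshoots its plateau by about 47\% and then oscillates around it.

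For the GaAs parameters of Ref.~\onlinecite{SS} at 4 T, $L_{\rm so}\approx325$ nm and $|\Delta|\approx0.10$ meV. Taking $r$ equal to the magnetic length, 13 nm, gives $t_*\approx80$ ps, comparable to the time found there. This is only an estimate, since we have not shown that those parameters lie in the asymptotic regime. The estimate $\Gamma/|\Delta|$ for the polarization loss, on the other hand, cannot hold at weak coupling. The loss vanishes with $\alpha$, and it is $O(\alpha^2)$ when the Zeeman energy carries the injected band into a gap.

\section{Conclusions and possible applications}

We have shown that elastic SO coupling does not relax the longitudinal spin of electrons localized in a Landau level. The spin follows Eq.~(\ref{phys}) at times of order $1/\alpha$ and loses a fraction at most $\alpha^{1+o(1)}$ of its polarization at any time. The transverse spin dephases at times of order $1/\alpha^2$, through state-dependent shifts of the Larmor frequency. At weak coupling the two components therefore have different mechanisms and different time scales.

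Our upper and lower bounds at infinite time differ by a logarithmic factor, and we have not proved that $P_\infty/\alpha$ tends to $F(\infty)$. The allowed range of $\alpha$ depends on the localization length, and we have not found how fast $\sup_tP$ vanishes when critical states are populated. Phonons, nuclear spins, and electron interactions are omitted, and they will eventually complete the relaxation.

Equation (\ref{phys}) also makes the proposed use of spin dynamics as a probe of disorder\cite{SS} quantitative. Its time derivative is proportional to the Hankel transform of $\varpi$, that is, to the Fourier transform of a rotation-invariant distribution in the plane. This transform is invertible. Given $g$ and $L_{\rm so}$, the limiting signal at one field therefore determines the whole distribution of dipole lengths at the Zeeman energy, with no model assumed for the potential.

\appendix

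\section{Localization in the presence of SO coupling}\label{loc}

We use the bootstrap multiscale analysis,\cite{GK01,Klein} which applies to ergodic operators on vector-valued functions. Let $H_L$ be the Dirichlet restriction of $H$ to a square of side $L\in6\mathbb N$. The hypotheses are:
\begin{itemize}
\item independence of distant squares (IAD);
\item the geometric inequalities for resolvents and eigenfunctions (SLI, EDI);
\item an $O(L^2)$ bound on the number of levels below a fixed energy (NE);
\item a local trace bound (SGEE);
\item a Wegner estimate, which may be taken in the form $\mathrm{Prob}\{\mathrm{dist}(E,\mathrm{spec}\,H_L)\le\eta\}\le C\eta L^4$.
\end{itemize}
The theorem provides a scale $L_*$, depending only on the constants in these hypotheses, with the following property. Suppose that for one $L>L_*$
\begin{equation}
\mathrm{Prob}\left\{\|\chi_{\rm belt}(H_L-E)^{-1}\chi_{\rm core}\|\le L^{-5}\right\}>1-841^{-2},\label{start}
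\end{equation}
where the belt is a unit-width layer near the boundary and the core is the central square of side $L/3$. Then the spectrum is pure point in an interval around $E$. For functions supported in that interval, Eq.~(\ref{DL}) holds with any exponent below one. The interval and the constant depend only on $L$, the exponent, and the constants in the hypotheses. Conversely, dynamical localization near $E$ implies that the norm in Eq.~(\ref{start}) is exponentially small in $L$, with probability tending to one along a sequence of scales.\cite{GK04,GK06}

The hypotheses hold uniformly for small $\alpha$. IAD follows from the compact support of $U_0$. The form bound $H\ge\mathbf p^2/4m-C$ and the diamagnetic inequality give NE. For large $c$, the identity
\begin{equation}
(H+c)^{-1}=(H_0+c)^{-1}[1+\alpha V(H_0+c)^{-1}]^{-1}
\end{equation}
reduces the trace bound to the one for $h$.

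Next, let $\vartheta$ be a real smooth cutoff and let $H\phi=E\phi$ on its support. Then $\langle\vartheta\phi|H-E|\vartheta\phi\rangle=\||\nabla\vartheta|\phi\|^2/2m$, because the SO term is of first order and drops out of the double commutator. With the form bound this yields
\begin{equation}
\|\mathbf p\,\vartheta\phi\|\le C\left(\|\vartheta\phi\|+\||\nabla\vartheta|\phi\|\right).\label{grad}
\end{equation}
Since $[H,\vartheta]$ is a first-order operator supported where $\nabla\vartheta\ne0$, SLI and EDI follow from Eq.~(\ref{grad}) and the geometric resolvent identity.

Finally, every eigenvalue of $H_L$ is nondecreasing in each $c_d$. It rises by at least a fixed multiple of $\eta$ when all $c_d$ rise by $\eta$. Stollmann's lemma\cite{Stollmann} then bounds its probability of lying within $\eta$ of $E$ by $C\eta L^2$. Summing over the $O(L^2)$ levels gives the Wegner estimate.

Now let $E\in\operatorname{supp}\tilde f$. Under (A), both $E-\Delta/2$ and $E+\Delta/2$ lie in $\mathcal L$, so $H_0$ is dynamically localized near $E$. By the converse statement, Eq.~(\ref{start}) holds at $\alpha=0$ for some $L>L_*$, with a strict inequality for the norm. At this fixed $L$, the resolvent is norm continuous at $\alpha=0$ for each realization in the event. By Fatou's lemma, Eq.~(\ref{start}) persists for all sufficiently small $\alpha$, with the same $L$. Covering $\operatorname{supp}\tilde f$ by finitely many of the resulting intervals proves Eq.~(\ref{DL}) uniformly in $\alpha$.

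\section{Degenerate levels}\label{deg}

In a degenerate eigenspace of $h$ we choose the $\psi_j$ to diagonalize the compression of $\chi_0$, so that Eq.~(\ref{Ptr}) remains valid. Let the block of $v$ between the eigenspaces at $E_j$ and $E_k$ have singular values $M_a$ and left singular vectors $e_a$. The resonant space is finite-dimensional and splits into two-level systems. Thus $R(z,|v_{jk}|,s)$ is replaced by $\sum_a|\langle e_a|\psi_j\rangle|^2R(z,M_a,s)$, and the resonance contributes the weight $|\langle e_a|\psi_j\rangle|^2M_a^2$ at $M=M_a$ to Eq.~(\ref{nu}). These weights add up to $\mu_j(\{\omega_{jk}\})$, which replaces $|v_{jk}|^2$ in the estimates. The proof of (ii) needs no change.

In (iii), $\lambda_\up$ and $\lambda_\dn$ become Hermitian matrices on the eigenspace. Applying the same argument to their eigenvectors replaces $e^{i\kappa_ju}$ by $\langle\psi_j|e^{iu\lambda_\up}e^{-iu\lambda_\dn}|\psi_j\rangle$.

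\begin{thebibliography}{99}
\bibitem{DP} M. I. Dyakonov and V. I. Perel', Sov. Phys. Solid State {\bf 13}, 3023 (1972).
\bibitem{Bastard} G. Bastard, Phys. Rev. B {\bf 46}, 4253 (1992).
\bibitem{Burkov} A. A. Burkov and L. Balents, Phys. Rev. B {\bf 69}, 245312 (2004).
\bibitem{Polyakov} D. G. Polyakov and M. E. Raikh, arXiv:cond-mat/9503005; D. G. Polyakov, arXiv:cond-mat/9511123.
\bibitem{Dickmann} S. Dickmann, arXiv:cond-mat/0304515.
\bibitem{SS} E. Ya. Sherman and J. E. Sipe, arXiv:cond-mat/0609522.
\bibitem{LK} I. S. Lyubinskiy and V. Yu. Kachorovskii, arXiv:cond-mat/0404391.
\bibitem{ES} C. Echeverr\'{\i}a-Arrondo and E. Ya. Sherman, arXiv:1204.5597.
\bibitem{GKD} S. Gopalakrishnan, M. Knap, and E. Demler, arXiv:1603.04448.
\bibitem{Liu} D. T. Liu, J. T. Chalker, V. Khemani, and S. L. Sondhi, arXiv:1809.09100.
\bibitem{Torrey} H. C. Torrey, Phys. Rev. {\bf 76}, 1059 (1949).
\bibitem{GK06} F. Germinet and A. Klein, J. Stat. Phys. {\bf 122}, 73 (2006), arXiv:math-ph/0503017, Sec.~2 and Corollary 3.
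\bibitem{GKS} F. Germinet, A. Klein, and J. H. Schenker, Ann. Math. {\bf 166}, 215 (2007), arXiv:math-ph/0412070.
\bibitem{BGKS} J.-M. Bouclet, F. Germinet, A. Klein, and J. H. Schenker, J. Funct. Anal. {\bf 226}, 301 (2005).
\bibitem{SW} B. Simon and T. Wolff, Commun. Pure Appl. Math. {\bf 39}, 75 (1986).
\bibitem{GK01} F. Germinet and A. Klein, Commun. Math. Phys. {\bf 222}, 415 (2001), Theorems 3.4 and 3.8.
\bibitem{Klein} A. Klein, arXiv:0708.2292, Secs.~4--6.
\bibitem{GK04} F. Germinet and A. Klein, Duke Math. J. {\bf 124}, 309 (2004).
\bibitem{Stollmann} P. Stollmann, Arch. Math. {\bf 75}, 307 (2000).
\end{thebibliography}

\end{document}
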